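\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Ro}{\widehat{Ric}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Lorentzian homogeneous Ricci solitons]{A short classification of Lorentzian
homogeneous Ricci solitons in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of three-dimensional symmetric and
left-invariant Lorentzian Ricci solitons due to Brozos-V\'azquez, Calvaruso,
Garc\'{\i}a-R\'{\i}o and Gavino-Fern\'andez. It uses one formula for the Ricci operator
and no classification of metric Lie algebras. It also produces a family of complete
steady solitons which must be added to the original list.
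\end{abstract}

\maketitle

\section{Introduction}

A Lorentzian manifold $(M,g)$ is called a \emph{Ricci soliton} when
\begin{equation}\label{soliton}
\mathcal{L}_Xg+Ric=\lambda g
\end{equation}
for some vector field $X$ and some constant $\lambda$. Positive, zero and negative
values of $\lambda$ give \emph{shrinking}, \emph{steady} and \emph{expanding} solitons.
The soliton is \emph{left-invariant} if $M$ is a Lie group and both $g$ and $X$ are
left-invariant. It is \emph{symmetric} if $(M,g)$ is a symmetric space, with no
restriction on $X$. All manifolds below are connected and of signature $(++-)$.

Calvaruso \cite{Cal} proved that a complete, simply connected, homogeneous Lorentzian
three-manifold is a symmetric space or a Lie group with a left-invariant metric.
Starting from this, Brozos-V\'azquez, Calvaruso, Garc\'{\i}a-R\'{\i}o and
Gavino-Fern\'andez \cite[Theorem 1]{BCGG} classified the symmetric and the left-invariant
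solitons. They take seven normal forms of metric Lie algebras from \cite{CP,Rah},
compute the curvature and solve \eqref{soliton} for each one, and then integrate
\eqref{soliton} for symmetric Walker metrics. Later work on these groups
\cite{BC,GRV,HL} also proceeds through lists of normal forms.

The statement in \cite{BCGG} is false as printed, and needs two amendments. First, it
speaks of arbitrary Ricci solitons, although on Lie groups its proof concerns
left-invariant fields $X$. An example of Onda \cite{Onda} shows that this restriction
must be part of the statement (Remark~\ref{r:nil}). Second, the normal forms of
\cite{CP} miss some metrics, as is now known (see \cite{BCG} and the account in
\cite{GRV}). Among them is a family of complete left-invariant solitons
(Remark~\ref{r:complete}). We prove the amended theorem, in which i)--v) are the spaces
of \cite{BCGG} and vi) is the missing family.

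\begin{theorem}\label{th:1}
A complete, simply connected, homogeneous Lorentzian three-manifold is a symmetric or
left-invariant Ricci soliton exactly when it is isometric to one of the following:
\begin{enumerate}
\item[i)] a space form $N^3(c)$;
\item[ii)] a product $\R\times N^2(c)$;
\item[iii)] a symmetric Walker manifold, that is, a symmetric space with a parallel
null vector field;
\item[iv)] a unimodular Lie group with brackets
\begin{align*}
(iv.1)\quad &[e_1,e_2]=\tfrac12e_2-(\beta-\tfrac12)e_3,\quad
[e_1,e_3]=-(\beta+\tfrac12)e_2-\tfrac12e_3,\\
&[e_2,e_3]=\alpha e_1,\qquad \beta\neq0,\quad \alpha\in\{0,\beta\},\qquad\text{or}\\
(iv.2)\quad &[e_1,e_2]=-\tfrac1{\sqrt2}e_1-\alpha e_3,\quad
[e_1,e_3]=-\tfrac1{\sqrt2}e_1-\alpha e_2,\\
&[e_2,e_3]=\alpha e_1+\tfrac1{\sqrt2}(e_2-e_3),
\end{align*}
the group being $E(1,1)$ for $\alpha=0$ and $\widetilde{SL}(2,\R)$ for $\alpha\neq0$;
\item[v)] a non-unimodular Lie group with brackets
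\begin{align*}
&[e_1,e_3]=-[e_1,e_2]=\tfrac1{\sqrt2}\alpha e_1+\tfrac12\beta(e_2+e_3),\\
&[e_2,e_3]=\tfrac1{\sqrt2}\delta(e_2+e_3),\qquad \alpha+\delta\neq0;
\end{align*}
\item[vi)] a non-unimodular Lie group with brackets
\[
[e_1,e_2]=\alpha(e_2+e_3),\quad [e_1,e_3]=\alpha(e_3-e_2),\quad [e_2,e_3]=0,
\qquad\alpha\neq0.
\]
\end{enumerate}
Here $\{e_1,e_2,e_3\}$ is an orthonormal basis with $e_3$ timelike.
\end{theorem}

The values $\alpha=\beta=0$ in (iv.1), allowed in \cite{BCGG}, give a flat metric and
belong to i). No novelty is claimed for vi). To the author's recollection it occurs in
\cite{BCG} and, multiplied by a line, in \cite{FGV}.

Call a soliton \emph{non-trivial} if it is not in i) or ii). The same method gives the
amended form of \cite[Theorem 2]{BCGG}.

\begin{theorem}\label{th:2}
The non-trivial solitons in {\rm iii)--v)} have a non-diagonalizable Ricci operator with
a triple eigenvalue. Conversely, every complete, simply connected, homogeneous Lorentzian
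three-manifold with such a Ricci operator is a non-trivial Ricci soliton, for a vector
field which need not be left-invariant.
\end{theorem}

The proof in Section~\ref{s:lie} encodes the bracket by a self-adjoint operator $S$ and
a vector $a$, and has two cases. If $\langle a,a\rangle\neq0$, inverting a trace-free
$2\times2$ matrix gives vi). If $\langle a,a\rangle=0$, then $S$ has a null eigenvector,
and one system of four linear equations gives (iv.1), (iv.2) and v) together. The only
classification used for Theorem~\ref{th:1} is the classical list of symmetric spaces,
which \cite{BCGG} also quotes. It enters in Section~\ref{s:walker}.

The tools are old. The structure operator comes from Milnor \cite{Mil} and Rahmani
\cite{Rah}. Its splitting into $S$ and $a$, and the Riemannian version of formula
\eqref{ricci}, are standard in Bianchi cosmology \cite{EM}. The trace argument in
\S\ref{ss:null} is Jacobson's lemma \cite{Jac}, and the passage from a derivation to a
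soliton at the end of the paper is as in Lauret \cite{Lau}. What we need of these is
proved below.

\section{Three-dimensional Lorentzian Lie groups}\label{s:lie}

Let $G$ be a simply connected three-dimensional Lie group with Lie algebra $\g$ and a
left-invariant Lorentzian metric. Completeness is not assumed in this section.

\subsection{The soliton equation}

Orient $\g$ and define $\times$ by $\langle x\times y,z\rangle=\det(x,y,z)$. In a
positive orthonormal basis, $e_1\times e_2=-e_3$, $e_2\times e_3=e_1$ and
$e_3\times e_1=e_2$. We identify scalars with multiples of the identity, and write $A^*$
for the adjoint and $\adj A$ for the adjugate of an operator $A$. The usual identities
of vector algebra read
\begin{gather}
x\times(y\times z)=\langle x,y\rangle z-\langle x,z\rangle y,\label{triple}\\
\begin{split}
Ax\times y+x\times Ay&=(\tr A-A^*)(x\times y),\\
Ax\times Ay&=(\adj A^*)(x\times y).
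\end{split}\label{cof}
\end{gather}
The skew-adjoint operators are the maps $J_x\colon y\mapsto x\times y$, and
$[J_x,J_y]=J_{x\times y}$. We write $x\odot y$ for the self-adjoint operator
$z\mapsto\frac12(\langle y,z\rangle x+\langle x,z\rangle y)$, and $x^2=x\odot x$.

There is a unique operator $L$ with $[x,y]=L(x\times y)$, that is,
\begin{equation}\label{brackets}
[e_1,e_2]=-Le_3,\qquad [e_1,e_3]=-Le_2,\qquad [e_2,e_3]=Le_1.
\end{equation}
It changes sign with the orientation. Write
\[
L=S+J_a,\qquad S^*=S,\qquad t=\tr S.
\]
Since $\ad_x=LJ_x$ has trace $2\langle a,x\rangle$, the group is unimodular exactly when
$a=0$. The cyclic sum of $[[e_1,e_2],e_3]$ is
$L\big(\sum_i\langle e_i,e_i\rangle\, Le_i\times e_i\big)=2La=2Sa$. So the Jacobi
identity, followed by \eqref{cof} with $A=S$ and $x=a$, gives
\begin{equation}\label{jacobi}
Sa=0,\qquad [J_a,S]=(t-2S)J_a.
\end{equation}

We now compute the curvature, once for all groups. Put $T=\frac t2-L^*$, so that
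$\tr T-T^*=L$. The metric connection $\nabla_xy=Tx\times y$ is torsion-free by
\eqref{cof}, so it is the Levi-Civita connection. Again by \eqref{cof},
\[
R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}=J_{E(x\times y)},\qquad E=\adj T^*-TL.
\]
The Cayley--Hamilton theorem gives $\adj T^*=\sigma-T^*L$, where
\[
2\sigma=(\tr T)^2-\tr T^2=\tfrac12t^2-\tr S^2-2\langle a,a\rangle.
\]
Thus $E=\sigma-(t-2S)L$. By \eqref{triple},
$Ric(y,z)=\tr(J_zEJ_y)=\langle y,(\tr E-E)z\rangle$. Hence the Ricci operator is
\begin{equation}\label{ricci}
\Ro=(t-2S)L+\nu,\qquad \nu=\tr S^2-\tfrac12t^2-2\langle a,a\rangle.
\end{equation}

For $X\in\g$, the tensor $\mathcal L_Xg$ corresponds to the operator
$-\ad_X-\ad_X^*=J_XL^*-LJ_X$. By \eqref{triple}, the soliton equation \eqref{soliton}
is therefore
\begin{equation}\label{main}
\Ro+[J_X,S]+2\,a\odot X=\lambda+2\langle a,X\rangle.
\end{equation}

\subsection{Lie groups with $\langle a,a\rangle\neq0$}\label{ss:nonnull}

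Suppose that \eqref{main} holds and that $g$ is not Einstein. Split $\g=\R a\oplus P$
with $P=a^\perp$, and write $X=ka+w$ with $w\in P$. The operators $S$ and $J_a$ kill $a$
and preserve $P$, whereas $J_w$ and $a\odot w$ map each summand into the other. The
diagonal blocks of \eqref{main} therefore say that $ka$ is also a solution, and $k\neq0$
because $g$ is not Einstein. By \eqref{jacobi} and \eqref{ricci}, the equation for $ka$ is
\begin{equation}\label{factor}
(t-2S)\big(S+(k+1)J_a\big)+2k\,a^2=\mu,\qquad \mu=\lambda-\nu+2k\langle a,a\rangle.
\end{equation}

Applying \eqref{factor} to $a$ gives $\mu=2k\langle a,a\rangle\neq0$. Hence
\[
S+(k+1)J_a=\mu\,(t-2S)^{-1}\quad\text{on }P.
\]
On the plane $P$ the operator $t-2S$ is self-adjoint and trace-free, and so is its
inverse. This forces $k=-1$ and $t=0$, and then $S^2=\langle a,a\rangle$ on $P$.

If $a$ were timelike, $P$ would be positive definite and $S^2$ could not be negative.
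So $a$ is spacelike, and $S|_P$ has the two eigenvalues $\pm\sqrt{\langle a,a\rangle}$.
Let $e_2$ be a spacelike unit eigenvector in $P$, with eigenvalue $\alpha$. Put
$e_1=a/\alpha$ and complete to a positive orthonormal basis. Then
\[
a=\alpha e_1,\qquad S=\operatorname{diag}(0,\alpha,-\alpha),
\]
which by \eqref{brackets} is vi). Conversely, these data satisfy \eqref{factor} with
$k=-1$ and $\lambda=\nu=0$. We have shown:

\begin{theorem}\label{th:nonnull}
The non-Einstein left-invariant Ricci solitons with $\langle a,a\rangle\neq0$ are the
groups {\rm vi)}. They satisfy \eqref{soliton} with $X=-\alpha e_1$ and $\lambda=0$.
\end{theorem}

\begin{remark}\label{r:complete}\rm
In vi), $\Ro=-2\alpha\ad_{e_1}$ has eigenvalues $0$ and $-2\alpha^2(1\pm i)$, while the
Ricci eigenvalues in i)--v) are real (see \eqref{riccinull} and
Section~\ref{s:walker}). So vi) is not isometric to any of them.

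Nor does completeness exclude it. Changing the sign of $e_1$ if needed, assume
$\alpha>0$, and put $\omega=\alpha(1+i)$. Then $G=\R\ltimes\mathbb C$ and
$g=dx^2+\operatorname{Re}\big(\exp(-2\omega x)\,dw^2\big)$. Along a geodesic,
$\dot w=C\exp(2\omega x)$ with $C$ constant, and
$\dot x^2+\operatorname{Re}\big(C^2\exp(2\omega x)\big)$ is constant. If $C\neq0$, the
second summand takes arbitrarily large values as $x\to+\infty$, so $x$ is bounded above
along the geodesic. Hence $\dot x$ and $\dot w$ are bounded, as they also are when
$C=0$. Thus $g$ is complete.
\end{remark}

\subsection{Lie groups with $\langle a,a\rangle=0$}\label{ss:null}

Suppose again that \eqref{main} holds and that $g$ is not Einstein.

\subsubsection{\underline{\emph{A null eigenvector}}}\label{sss:eigen}

We claim that \emph{$S$ has a null eigenvector $u$ with $a\in\R u$}. If $a\neq0$, take
$u=a$. If $a=0$, then $N=\Ro-\lambda$ is a polynomial in $S$ by \eqref{ricci}, and
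$N=[S,J_X]$ by \eqref{main}. So $N^{j+1}=[S,N^jJ_X]$ is trace-free for all $j\geq0$, and
$N$ is nilpotent. Since $N\neq0$, it has a last non-zero power, which is self-adjoint
and has square zero. The image of that power is therefore a null line. It is preserved
by $S$, which proves the claim.

\subsubsection{\underline{\emph{The linear system}}}

Choose a positive orthonormal basis with $u=(e_2+e_3)/\sqrt2$, and put $e=e_1$ and
$v=(e_2-e_3)/\sqrt2$. Then
\[
u\times e=u,\qquad e\times v=v,\qquad v\times u=e,\qquad
\operatorname{Id}=e^2+2\,u\odot v.
\]
By the claim and \eqref{jacobi}, there are real numbers $b,p,q,r,s$ with
\begin{equation}\label{S}
S=b+p\,e^2+2q\,u\odot e+r\,u^2,\qquad a=su,\qquad sb=0.
\end{equation}
Let $X=\xi u+\eta e+\zeta v$. Then $J_Xu=\zeta e-\eta u$ and $J_Xe=\xi u-\zeta v$. Since
$[J_X,x\odot y]=J_Xx\odot y+x\odot J_Xy$, we get
\begin{equation}\label{comm}
\begin{split}
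\tfrac12[J_X,S]={}&q\zeta\,(e^2-u\odot v)-p\zeta\,e\odot v\\
&+(p\xi-q\eta+r\zeta)\,u\odot e+(q\xi-r\eta)\,u^2.
\end{split}
\end{equation}
Moreover $t=3b+p$ and $(S-b)^2=(pe+qu)^2$. Hence $\Ro=tS-2S^2+[J_a,S]+\nu$ is
\begin{equation}\label{riccinull}
\begin{split}
\Ro={}&\tfrac12(p^2-b^2)-p(p+b)\,e^2+2\big(ps-q(p+b)\big)\,u\odot e\\
&+\big((p-b)r+2q(s-q)\big)\,u^2.
\end{split}
\end{equation}
Insert \eqref{comm} and \eqref{riccinull} in \eqref{main}. The coefficient of $u\odot v$
gives $\lambda=\frac12(p^2-b^2)-(s+q)\zeta$. Those of $e\odot v$, $e^2$, $u\odot e$ and
$u^2$ give the remaining conditions:
\begin{equation}\label{system}
\left\{
\begin{array}{l}
p\zeta=0,\\[2pt]
(3q-s)\zeta=p(p+b),\\[2pt]
p\xi+(s-q)\eta+r\zeta=q(p+b)-ps,\\[2pt]
(s+q)\xi-r\eta=\frac12(b-p)r+q(q-s).
\end{array}
\right.
\end{equation}
Either $p=0$ or $\zeta=0$, so in both cases
\begin{equation}\label{key}
p(p+b)=0.
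\end{equation}

\subsubsection{\underline{\emph{The three families}}}\label{sss:families}

We show that a non-Einstein metric satisfying \eqref{S} and \eqref{key} is in iv) or v),
and we solve \eqref{system} for each family. We may replace $e$ by $e+hu$, or $u$ by a
non-zero multiple, adjusting $v$ accordingly. Both changes preserve the orientation.
The first sends $(p,q,r)$ to $(p,\,q-hp,\,r-2hq+h^2p)$.

\smallskip
\underline{First case: $s=0$, and $p\neq0$ or $q=0$.}
We can arrange $q=0$. By \eqref{riccinull} and \eqref{key}, $r\neq0$ and $b\neq0$, as
$g$ is not Einstein. Reversing the orientation if necessary and rescaling $u$, we get
$r=1$. Thus $L=\beta+(\alpha-\beta)e^2+u^2$ with $\beta=b$ and
$\alpha=b+p\in\{0,\beta\}$. By \eqref{brackets} this is (iv.1). A solution of
\eqref{system} is
\begin{equation}\label{X1}
X=(\tfrac12\alpha-\beta)\,e,\qquad \lambda=-\tfrac12\alpha^2.
\end{equation}

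\underline{Second case: $s=p=0$ and $q\neq0$.}
We can arrange $r=0$ and $q=1$, so $L=\alpha+2\,u\odot e$ with $\alpha=b$. This is (iv.2)
in the basis $\{-e_1,-e_2,e_3\}$. A solution of \eqref{system} is
\begin{equation}\label{X2}
X=u-\alpha e,\qquad \lambda=-\tfrac12\alpha^2.
\end{equation}

\underline{Third case: $s\neq0$.}
Now $b=0$ by \eqref{S}, and $p=0$ by \eqref{key}. With $\alpha=s-q$, $\beta=-r$ and
$\delta=s+q$ we have
\[
Lu=0,\qquad Le=\delta u,\qquad Lv=-\alpha e-\beta u,\qquad
\Ro=\alpha(\delta-\alpha)\,u^2.
\]
This is v). If $\delta\neq0$, a solution of \eqref{system} is
\begin{equation}\label{X3}
X=\frac{\alpha(\alpha-\delta)}{2\delta}\,u,\qquad\lambda=0.
\end{equation}
If $\delta=0$, then $L$ vanishes on $u^\perp$, so $T=-L^*$ takes values in $\R u$. Hence
$u$ is parallel. So is $\Ro$, and with it the curvature tensor, as the dimension is three.

\smallskip
These formulas apply to all the parameter values in iv) and v), so we have shown:

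\begin{theorem}\label{th:null}
Every non-Einstein left-invariant Ricci soliton with $\langle a,a\rangle=0$ belongs to
{\rm iv)} or {\rm v)}. The groups {\rm iv)}, and the groups {\rm v)} with $\delta\neq0$,
are left-invariant solitons for the fields \eqref{X1}--\eqref{X3}. The groups {\rm v)}
with $\delta=0$ are locally symmetric and have a parallel null vector field.
\end{theorem}

\begin{remark}\label{r:groups}\rm
The groups in iv) are identified as follows. If $\alpha\neq0$, then $L$ is invertible, so
$\g=[\g,\g]$ is simple. It contains the two-dimensional subalgebra $u^\perp$, so it is
$\mathfrak{sl}(2,\R)$. If $\alpha=0$, then in (iv.1) $\ad_e$ acts on the abelian ideal
$e^\perp$ with eigenvalues $\pm\beta$, and in (iv.2) $\ad_v$ acts on the abelian ideal
$u^\perp$ with eigenvalues $\pm1$. Both algebras are $\mathfrak e(1,1)$.
\end{remark}

\begin{remark}\rm
In v) with $\delta=2\alpha$ we have $s=3q$. Then $\zeta$ is free in \eqref{system}, the
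last two equations determine $\eta$ and $\xi$, and $\lambda=-\delta\zeta$ takes every
real value. This recovers the shrinking, steady and expanding solitons found on these
groups in \cite{BCGG}.
\end{remark}

\begin{remark}\label{r:nil}\rm
Left-invariance of $X$ cannot be dropped from Theorem~\ref{th:1}. Following \cite{Onda},
take the Heisenberg metric $g=(dx-y\,dz)^2+dy^2-dz^2$. Here $L=e_1^2$, so
$\Ro=\operatorname{diag}(-\frac12,\frac12,\frac12)$, and \eqref{soliton} holds with
$X=x\partial_x+\frac12y\partial_y+\frac12z\partial_z$ and $\lambda=\frac32$. Geodesics
satisfy $\dot x-y\dot z=C$, $\ddot y=-C\dot z$ and $\ddot z=-C\dot y$ with $C$ constant,
so $g$ is complete. It is not in the list, because each space there has a zero or a
triple Ricci eigenvalue.
\end{remark}

\section{Symmetric spaces and Walker manifolds}\label{s:walker}

A simply connected Lorentzian symmetric space of dimension three is a space form, a
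product $\R\times N^2(c)$, or $\R^3$ with a Cahen--Wallach metric
\[
g=dx^2+2\,dy\,dz+\kappa x^2dy^2,\qquad Ric=-\kappa\,dy^2,\qquad\kappa\neq0
\]
(see \cite{CW,Cal}). The last is a Walker metric, with parallel null field $\partial_z$,
and its Ricci operator is nilpotent and non-zero.

\emph{All these spaces are Ricci solitons.} On a space form take $X=0$. On a product
$\pm dx^2+g_{N}$ take $X=\frac c2x\partial_x$ and $\lambda=c$. On a Cahen--Wallach space
take, for any $\lambda$, the field
\[
X=\tfrac\lambda2\,x\,\partial_x+\big(\lambda z+\tfrac\kappa2\,y\big)\partial_z,
\]
which is one of those in \cite[Section 3]{BCGG}. Indeed,
\[
\mathcal L_Xg=\lambda\,dx^2+2\,dy\,\big(\lambda\,dz+\tfrac\kappa2\,dy\big)
+\lambda\kappa x^2dy^2=\lambda g-Ric.
\]

\begin{proof}[Proof of Theorem \ref{th:1}]
The symmetric spaces are i)--iii), and all of them are solitons. An Einstein
three-manifold has constant curvature. A non-Einstein left-invariant soliton is in
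iv)--vi) by Theorems \ref{th:nonnull} and \ref{th:null}. By the same theorems, each group
in iv)--vi) is a left-invariant soliton or is locally symmetric. In the latter case the
manifold, being complete and simply connected, is symmetric, and so is a symmetric
soliton. The groups in iv) were identified in Remark~\ref{r:groups}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
In iv) and v), $\Ro$ is a scalar plus a nilpotent operator, by \eqref{riccinull} and
\eqref{key}. The same holds for Cahen--Wallach spaces. This gives the first assertion.

Conversely, let $N=\Ro-\lambda$ be nilpotent and non-zero. This excludes i) and ii).
Symmetric spaces are solitons, so by the theorem of \cite{Cal} quoted in the introduction
we may assume that $M$ is a Lie group. If $\langle a,a\rangle=0$, the end of the argument
in \S\ref{sss:eigen} gives \eqref{S}. The operator \eqref{riccinull} is triangular in the
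basis $\{u,e,v\}$, and equality of its eigenvalues is \eqref{key}. By
\S\ref{sss:families}, $M$ is in iv) or v), so it is a soliton.

Let $\langle a,a\rangle\neq0$. Since $\Ro\,a=\nu a$, we have $\lambda=\nu$ and
$N=(t-2S)L$. On $P=a^\perp$ the operator $B=t-2S$ is trace-free, so $B^2$ is a scalar, and
\[
N=B\big(\tfrac t2+J_a\big)-\tfrac12B^2.
\]
From $\tr N=0$ and $N\neq0$ we get $B^2=0\neq B$. As $J_a$ is invertible on $P$, the
self-adjoint operators $N$ and $[S,J_a]=-BJ_a$ have the same one-dimensional image.
Hence $N=k[S,J_a]=D+D^*$ for some $k\in\R$, where $D=kSJ_a$.

Now $P$ is an abelian ideal, since $La=0$ and $L\g\subset P$. The operator $D$ kills $a$,
preserves $P$, and commutes there with $\ad_a=SJ_a+\langle a,a\rangle$. So $D$ is a
derivation. The automorphisms of $M$ with differentials $\exp(-\theta D)$, $\theta\in\R$,
form a flow. Its generator $X$ satisfies
$\mathcal L_Xg=-\langle(D+D^*)\,\cdot\,,\cdot\,\rangle=\lambda g-Ric$.
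\end{proof}

\end{document}
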